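# The Maximal Gauge Rank of 6d Supergravity with One Tensor Multiplet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the rank of the gauge group can be in $N=1$ 6d supergravity with one tensor multiplet. Anomaly cancellation and positivity of the kinetic terms imply that it is at most 48, with equality only for $SU(18)\times SU(6)^6\times U(1)$. Arbitrary gauge factors, including $U(1)$'s, and arbitrary representations are allowed. We then construct an F theory vacuum with this gauge group, so the bound is also sharp in string theory. A variant of the construction has heterotic-heterotic duality and rank 31.

## 1 Introduction

Perturbative heterotic vacua with $N=1$ supersymmetry in 6d have one tensor multiplet ($n_T=1$) and a gauge group of rank at most 20. The discovery of small instantons [1] showed that the rank can be much larger. In his 1996 lectures, Schwarz singled out the $SO(32)\times Sp(24)$ model, of rank 40, as the largest example known to him [2]. It was soon found that rank 480 can be reached by adding tensor multiplets [3], and this has recently been argued to be the maximum over all $n_T$ [4].

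For $n_T=1$, the class on which [2] concentrates, there have been several partial answers. Kumar and Taylor showed that there are finitely many anomaly-free models with semisimple gauge group [5], and Park and Taylor bounded the number of $U(1)$ factors [6]. An $SU(18)\times SU(3)^{12}$ model, of rank 41, was studied in [7]. Unitarity of string probes bounds the rank of the perturbative part of the group [4, 8]. The most complete result is due to Hamada and Loges, who found by computer all 608,355 anomaly-free models that have no $U(1)$, $SU(2)$, $SU(3)$ or $Sp(2)$ factor [9]. We will remove these restrictions for the question of the rank. The answer turns out to require a $U(1)$.

### 1.1 The Result

We consider Poincaré supergravity with $n_T=1$, a compact gauge group $G$ of rank $r$, and hypermultiplets in any representation. Groups are specified up to finite covers, and $Sp(n)$ has rank $n$. Massive $U(1)$'s are not counted.

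> *If the local anomalies cancel and the gauge kinetic terms are positive for some value of the dilaton, then $r\le 48$. Equality requires*
> $$G=SU(18)\times SU(6)^6\times U(1).$$
> *In particular, $r\le47$ if $G$ is semisimple. Both bounds are attained by F theory vacua.*

The bound is derived in Sections 2 and 3, and the vacua are constructed in Section 4. The derivation makes no use of string probes, global anomalies or the lattice of string charges. The semisimple group $SU(18)\times SU(6)^6$ lies in the class enumerated in [9], and we do not claim it as new. What is new is the general bound, the characterization of equality, and the rank 48 vacuum.

### 1.2 The Anomaly Equations

The Green–Schwarz mechanism [10] requires the anomaly polynomial to factorize as $({\rm tr}R^2-2P(F))({\rm tr}R^2-2Q(F))$, where $P$ and $Q$ are invariant quadratic forms. Let ${\rm tr}_H$ be the trace over hypermultiplets, with half-hypermultiplets given weight $\frac12$, and let ${\rm Tr}$ be the adjoint trace. For every $x$ in the Cartan subalgebra,

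$$n_H-n_V=244,\tag{1}$$
$${\rm tr}_H\,x^2-{\rm Tr}\,x^2=12\,\big(P(x)+Q(x)\big),\tag{2}$$
$${\rm tr}_H\,x^4-{\rm Tr}\,x^4=6\,P(x)\,Q(x).\tag{3}$$

The kinetic terms are given by $e^{-\phi}P+e^{\phi}Q$ [11]. We assume that this form is positive definite for some $\phi$. For $x$ and $y$ in commuting factors, (3) gives

$${\rm tr}_H\,x^2y^2=P(x)Q(y)+Q(x)P(y),\qquad {\rm tr}_H\,x^3y=0.\tag{4}$$

For a simple factor, let $h$ be the coroot of a long root and normalize $(h,h)=2$. The index of a representation is $\ell(R)=\frac12{\rm tr}_R\,h^2$, and $m_R$ is its multiplicity. Write $P=k\,(x,x)$ and $Q=\tilde k\,(x,x)$. We call the real numbers $(k,\tilde k)$ the levels, and set $\beta=2k\tilde k$. For two simple factors, (4) becomes

$$k_1\tilde k_2+\tilde k_1k_2=\sum m_{(R_1,R_2)}\,\ell(R_1)\,\ell(R_2).\tag{5}$$

This is a non-negative integer, because a half-hypermultiplet involves a real representation, whose index is even. Subtracting (2) from (3) at $x=h$ gives the genus of [12],

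$$g\equiv\tfrac1{24}\,{\rm tr}_H\,h^2(h^2-1)=(k-1)(\tilde k-1).\tag{6}$$

This too is a non-negative integer. An odd eigenvalue of $h$ contributes a multiple of 24 to the trace. An even one contributes a multiple of 12, and even eigenvalues occur in pairs.

We use the standard trace identities and tables of dimensions [13]. Suppose that only the defining representation and those displayed below occur. Then (3) implies

$$\begin{aligned}
SU(N),\ N\ge4:&\quad m_{\Lambda^2}+m_{S^2}+2m_{\rm adj}+(N-4)\,m_{\Lambda^3}=\beta+2,\\
Sp(n),\ n\ge2:&\quad m_{\Lambda^2}+m_{\rm adj}=\beta+1,\\
SO(N),\ N\ge9:&\quad 4\,(m_{\rm adj}+m_{S^2})+D/16=\beta+4.
\end{aligned}\tag{7}$$

Here the $\Lambda^3$ term is present for $N\ge6$, and $D$ is the total number of hypermultiplets in spinor representations.

### 1.3 Three Kinds of Gauge Factors

Following [9], we sort the simple factors by the sign of $\beta$.

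A *positive* factor has $k,\tilde k>0$. The $U(1)$'s behave in the same way. For a nonzero abelian generator $y$, (3) gives $P(y)Q(y)\ge0$. Equality would make all charges vanish, and then (2) would give $P(y)=Q(y)=0$. So both forms are positive definite on the center.

A *null* factor has one vanishing level, and the other is positive. By (6) its levels are $(0,1)$ or $(1,0)$, and $g=0$.

A *negative* factor has levels $(k,-w)$, or the reverse, with $k,w>0$. Then $g=(1-k)(1+w)$. If $g=0$, then $k=1$. If $g\ge1$, then $w\ge k/(1-k)>k$, and by (2) the total index of the matter is less than that of the adjoint. Such hypermultiplets are listed in Tables 1 and 2 of [14]. The only one with $g>0$ is the symmetric tensor of $SU(N)$. In that case $\beta\ge-1$, by (7) for $N\ge4$ and by (3) for $N=3$. Hence $2k^2\le1-k$, so $k\le\frac12$.

It follows that *there is at most one negative factor*. (This was shown in [9] using the charge lattice.) Two negative factors with the same pattern of signs would make (5) negative. If their levels are $(k_1,-w_1)$ and $(-w_2,k_2)$, positivity requires $w_1w_2<k_1k_2$. The integer (5) then lies strictly between $k_1k_2$ and $2k_1k_2$. This is impossible, since $k_1k_2$ is either 1 or at most $\frac12$.

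When $g=0$, the eigenvalues of $h$ on the matter are $0$ and $\pm1$. The representations allowed for null and negative factors are therefore very limited, and (2) and (3) are linear equations for their multiplicities. We will quote the solutions from Table 2 of [9].

From now until Section 4 we assume that $r\ge48$.

## 2 MODELS WITH A NULL FACTOR

The $Sp(24)$ of the small instanton model is a null factor. In this section we show that a model with a null factor and $r\ge48$ has the gauge group stated in Section 1.1.

### 2.1 General Considerations

Exchanging $P$ and $Q$ if necessary, let $G_0\neq1$ be the product of the factors with levels $(0,1)$. Write $G=G_0\times G_1$, with ranks $r_0$ and $r_1$. The possible factors of $G_0$ are listed below, where $\Delta$ is the number of charged hypermultiplets minus the dimension of the factor.

| factor | hypermultiplets | $\Delta$ | flavor symmetry |
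|---|---|---|---|
| $SU(N)$, $N\ge4$ | $16\,{\bf N}+2\Lambda^2$ | $15N+1$ | $U(16)\times U(2)$; for $N=4$, $U(16)\times Sp(2)$ |
| $SU(3)$ | $18\cdot{\bf 3}$ | 46 | $U(18)$ |
| $SU(6)'$ | $17\cdot{\bf 6}+{\bf 15}+\frac12{\bf 20}$ | 92 | $U(17)\times U(1)$ |
| $SU(6)''$ | $18\cdot{\bf 6}+{\bf 20}$ | 93 | $U(18)\times U(1)$ |
| $Sp(n)$, $n\ge1$ | $16\cdot{\bf 2n}+\Lambda^2$ | $30n-1$ | $SO(32)\times Sp(1)$; for $n=1$, $SO(32)$ |
| $Sp(3)'$ | $\frac{35}2\cdot{\bf 6}+\frac12{\bf 14}'$ | 91 | $SO(35)$ |
| $SO(N)$, $7\le N\le14$ | $(N-4)\,{\bf N}$ and spinors, $D=64$ | $64+\frac12N(N-7)$ | rank $\le12$, dimension $\le211$ |
| $G_2,\,F_4,\,E_6,\,E_7$ | $10\cdot{\bf 7},\ 5\cdot{\bf 26},\ 6\cdot{\bf 27},\ 4\cdot{\bf 56}$ | $56,78,84,91$ | $Sp(10),\,Sp(5),\,U(6),\,SO(8)$ |

Let $h$ belong to a factor of $G_0$ and $y$ to $G_1$. By (4), ${\rm tr}_H\,h^2y^2=2P(y)$, so $P\ge0$ on $G_1$. In fact $P$ is positive definite there, because any factor with $k=0$ belongs to $G_0$. Thus *$G_1$ embeds in the flavor symmetry of every factor of $G_0$.*

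By (5), no hypermultiplet is charged under two factors of $G_0$. If $n_0$ hypermultiplets are neutral under $G_0$, then (1) reads

$$\sum_i\Delta_i+n_0=244+\dim G_1.\tag{8}$$

### 2.2 Reduction to Unitary Groups

Every entry of the table has $\Delta_i\ge13r_i$, where $r_i$ is its rank. If one of the last two rows occurs, then $r_1\le12$ and $13r_0\le244+211$. This gives $r\le47$.

If all factors of $G_0$ are symplectic, then $\Delta_i\ge29r_i$, $r_1\le17$ and $\dim G_1\le595$. This gives $r_0\le28$ and $r\le45$.

So only the first six rows occur, and some factor $K$ of $G_0$ is $SU(N)$ with $N\ge3$. The condition ${\rm tr}_H\,x^3y=0$ removes one $U(1)$ from its flavor symmetry. Therefore $\dim G_1\le324$ and $r_1\le18$. Moreover $r_1\le17$ unless every factor of $G_0$ is $SU(6)''$.

It follows that $r_0\ge30$. The first six rows satisfy $\Delta_i\ge15r_i+14$, so (8) gives

$$\dim G_1\ge220,\qquad n_0\le104.\tag{9}$$

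The flavor symmetry of $K$ is $U(L)$, with $L\le18$, times a group of dimension at most 10. The image of $G_1$ in $U(L)$ therefore has dimension at least 210. Since $13^2+5^2<210$, it has an irreducible block of size $M\ge14$. Its image in this block has dimension at least $210-4^2=194$. An irreducible subgroup of $U(M)$ that does not contain $SU(M)$ has dimension at most $\frac12M(M+1)+1\le172$. We conclude that $G_1$ has a factor $SU(M)$ with $14\le M\le18$, and that this factor shares exactly one bifundamental with $K$.

### 2.3 Counting Bifundamentals

By (5), the $SU(M)$ factor has $k=1$. So it has $g=0$, and its matter consists of antisymmetric tensors $\Lambda^j$. By (5) again, the matter it shares with each factor of $G_0$ is a single bifundamental $({\bf M},{\bf d}_i)$.

Its other representations are neutral under $G_0$, so (9) allows only fundamentals and $\Lambda^2$. Cancellation of ${\rm tr}F^4$ requires $m_{\bf M}+(M-8)\,m_{\Lambda^2}=2M$. Hence

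$$\sum_i d_i\le2M.\tag{10}$$

Suppose that $M\le16$. Since $r_i\le d_i-1$, we have $r_0\le31$. The factors of $G_0$ cannot all be $SU(6)''$, for then $r_0\le\frac56\cdot32<30$. Thus $r_1\le17$, which forces $r_0=31$, $G_0=SU(32)$ and $M=16$.

In this case the only matter charged under $SU(16)$ is one $({\bf 16},{\bf 32})$. The second equation in (4), applied to $SU(16)$, shows that this multiplet carries no $U(1)$ charge. Applied to $SU(32)$, it then gives $G_1\subset SU(16)\times SU(2)$. So $r\le47$, a contradiction.

Therefore $M\ge17$, and each factor of $G_0$ needs at least 17 copies of its defining representation. Only $SU(3)$, $SU(6)'$, $SU(6)''$ and $Sp(3)'$ qualify. All of these have $r_i\le\frac56d_i$, so (10) gives $r_0\le\frac53M\le30$. Since $r_1\le18$, we obtain $r\le48$.

Equality requires $M=18$, six factors of type $SU(6)''$, and $G_1=SU(18)\times U(1)$, as claimed.

## 3 MODELS WITHOUT NULL FACTORS

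It remains to show that $r\ge48$ is impossible when there is no null factor. The representations are now unrestricted, so a different method is needed. We will show that (3) forces the number of hypermultiplets to grow quadratically with the rank.

Write $G=G_-\times G_+$, where $G_-$ is the negative factor, if there is one. Denote the ranks by $r_-$ and $\rho$.

### 3.1 Counting Weights

Both $P$ and $Q$ are positive definite on the Cartan subalgebra $\mathfrak t$ of $G_+$. Each hypermultiplet has a weight $\pm q\in\mathfrak t^*$. For a quadratic function $A(q)=A^{ij}q_iq_j$, polarizing (3) gives

$$\sum_HA(q)^2-\sum_{\rm roots}A(\alpha)^2=2\,{\rm tr}(AP)\,{\rm tr}(AQ)+4\,{\rm tr}(APAQ).$$

The right side is positive if $A\ne0$ and ${\rm tr}(AP)=0$, so no such $A$ vanishes on all the weights. Hence *the tensors $q\otimes q$ span a space of dimension at least $\frac12\rho(\rho+1)-1$.* This is the argument behind the lower bound for spherical designs [15]. Related counting arguments for $U(1)$ factors appear in [6].

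To compensate for the vector multiplets in (1), we need a refinement. Choose some simple factors $K$ of $G_+$, of ranks $r_K$, and call them *marked*. We work modulo the sum of the spaces $S^2\mathfrak t_K^*$.

Consider an irreducible multiplet $R\otimes R'$, where $R$ is a nontrivial representation of a marked factor $K$. Its weights are $\omega+q'$, with $\omega$ a weight of $R$. For fixed $q'$, their squares span at most $r_K+1$ dimensions in the quotient, and none if $q'=0$. So each copy of $R$ contains at least

$$s(R)=\dim R-r_K-1$$

more hypermultiplets than it contributes to the span. This also holds for a half-hypermultiplet, counted as $\frac12\dim R'$ copies, since $q'$ and $-q'$ are then identified.

Assign each irreducible multiplet to at most one marked factor, and let $S$ be the sum of $s(R)$ over the assigned copies. Then

$$n_H\ge\tfrac12\rho(\rho+1)-1-\sum_{\rm marked}\tfrac12r_K(r_K+1)+S.$$

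Define $\nu_K=\dim K+\frac12r_K(r_K+1)-7r_K$. The inequality becomes

$$n_H-\dim G_+\ge\Phi(\rho)+B,\tag{11}$$

where

$$\Phi(\rho)=\tfrac12\rho(\rho-13)-1,\qquad B=\sum_{\rm unmarked}(7r_K-\dim K)+S-\sum_{\rm marked}\nu_K .$$

The following factors will be called *small*. Unmarked, they contribute to $B$ as shown.

| factor | contribution |
|---|---|
| $U(1)$, $SU(3)$, $SU(4)$ | 6 |
| $SU(2)$, $SU(5)$, $Sp(2)$ | 4 |
| $Sp(3)$, $SO(7)$, $SO(8)$, $G_2$ | 0 |

All other factors will be called *large*.

### 3.2 Large Factors

Call a nontrivial irreducible representation of a large factor *heavy*, unless it is the defining representation of a classical group or its conjugate. The smallest heavy representations are as follows.

| $K$ | $\nu_K$ | smallest heavy $R$ | $s(R)$ |
|---|---|---|---|
| $SU(N)$, $N\ge6$ | $\frac32(N-1)(N-4)$ | $\Lambda^2$ | $\frac12N(N-3)$ |
| $Sp(n)$, $n\ge4$ | $\frac12n(5n-11)$ | $\Lambda^2$ | $2n^2-2n-2$ |
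| $SO(9),\dots,SO(14)$ | $18,25,35,45,57,70$ | spinor | $11,10,26,25,57,56$ |
| $SO(N)$, $N\ge15$ | $\dim K+\frac12r_K(r_K-13)$ | adjoint | $\dim K-r_K-1$ |
| $F_4,E_6,E_7,E_8$ | $34,57,112,228$ | ${\bf 26},{\bf 27},{\bf 56},{\bf 248}$ | $21,20,48,239$ |

Thus every heavy representation satisfies

$$\dim R\ge15,\qquad s(R)\ge9,\qquad 3s(R)\ge\nu_K.\tag{12}$$

We claim that a large positive factor has

$$\sum_{R\ {\rm heavy}}m_R\,s(R)\ge\nu_K+6,\tag{13}$$

with two exceptions. These occur when the heavy matter is a single ${\bf 35}$ of $SU(7)$ or a single $\frac12{\bf 48}$ of $Sp(4)$. The sum is then still at least $\nu_K$. Let us check the claim, using $\beta>0$.

**$SU(N)$.** A representation not included in (7) has dimension at least $\max\big(56,\binom N3\big)$, and at least twice this if it is pseudoreal. One such multiplet suffices for (13). So does one $\Lambda^3$ when $N\ge8$. Otherwise the left side of (7) is at least 3. Each unit of it coming from a two-index tensor contributes at least $s(\Lambda^2)$, and $3s(\Lambda^2)=\nu_K+3N-6$. For $N=6$, the ${\bf 20}$ contributes 7 per unit, and $21=\nu_K+6$. For $N=7$, the ${\bf 35}$ contributes $28=\nu_K+1$, and any further heavy multiplet restores (13).

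**$Sp(n)$.** A representation not included in (7) has dimension at least $\binom{2n}3-2n$, apart from the real ${\bf 42}$ of $Sp(4)$, which suffices. Half of such a representation also suffices, except that $\frac12{\bf 48}$ alone gives $\nu_K+\frac72$. Otherwise (7) requires two two-index tensors, and $2s(\Lambda^2)\ge\nu_K+6$.

**$SO(N)$.** A representation not included in (7) has dimension at least $\binom N3$, and half of it suffices. Otherwise the left side of (7) exceeds 4, and there are three cases.

- Two two-index tensors suffice.
- One two-index tensor must be accompanied by spinors. It contributes at least $\nu_K+6r_K-1-\frac12r_K(r_K+1)$, which suffices for $r_K\le9$. For larger rank, half a spinor makes up the difference.
- With spinors alone, $D>64$. For $N=9,\dots,16$ the sum is then at least $55,\,50,\,65,\,62,\,85,\,112,\,120,\,119$, while $\nu_K+6$ is $24,\,31,\,41,\,51,\,63,\,76,\,90,\,106$. For $N\ge17$ we have $D\ge\max(256,2^{r_K-2})$, which suffices.

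**Exceptional groups.** Any multiplet other than the ${\bf 26}$, ${\bf 27}$ or ${\bf 56}$ contributes at least $\dim K-r_K-1\ge\nu_K+11$. If there is none, then $K\ne E_8$, and the multiplicity of the ${\bf 26}$, ${\bf 27}$ or ${\bf 56}$ is $5+\beta$, $6+\beta$ or $4+\frac12\beta$. This suffices.

In the two exceptional cases the heavy multiplet is a singlet of all other simple factors. If $G$ has no $U(1)$, it has $q'=0$. We may then replace $s(R)$ by $\dim R$, and (13) holds for these cases as well.

Now mark any set of large factors, and assign to each its heavy multiplets. A conflict arises only if a multiplet is heavy for $j\ge2$ marked factors. In that case assign it to the one with the largest $\nu_K$. It contains at least $\frac12\,15^{\,j-1}\ge3j+1$ copies of the relevant representation. By (12), it contributes at least the sum of all $j$ numbers $\nu_K$, plus 9.

Consequently, *if all large factors are marked, then $B\ge0$. Moreover $B\ge6$ if there is a $U(1)$ or a marked factor.*

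### 3.3 Including the Negative Factor

Combining (1) and (11) gives $\Phi(\rho)\le244+\dim G_-$. If $r_-\le8$, then $\rho\ge40$ and $\Phi(\rho)\ge539>244+248$. If $r_-$ is 9 or 10, then $\Phi(\rho)\ge474>244+210$. So we may assume that $r_-\ge11$.

There are then five possibilities. In the table, $n_f$ counts the charged multiplets as representations of $G_-$.

| $G_-$ | hypermultiplets | $\Delta_-$ | $n_f$ |
|---|---|---|---|
| $SU(N)$ | $2N\cdot{\bf N}$ | $N^2+1$ | $2N$ |
| $SU(N)$ | $(N+8)\,{\bf N}+\Lambda^2$ | $\frac12N(N+15)+1$ | $N+9$ |
| $Sp(n)$ | $(2n+8)\cdot{\bf 2n}$ | $2n^2+15n$ | $2n+8$ |
| $SO(N)$ | $(N-8)\,{\bf N}$ | $\frac12N(N-15)$ | $N-8$ |
| $SU(N)$ | $(N-8)\,{\bf N}+S^2$ | $\frac12N(N-15)+1$ | $N-7$ |

Replace each of these $n_f$ multiplets by a single hypermultiplet with the same $G_+$ weight, and call the results the *flavors*. This does not change the span of the $q\otimes q$, so (11) applies to the reduced spectrum. With (1) it gives

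$$244\ge\Phi(\rho)+\Delta_--n_f+B.\tag{14}$$

The multiplicities in (13) are unaffected unless a heavy representation $R$ of $K$ occurs among the flavors. In that case we leave $K$ unmarked. By (12) this costs $\dim K-7r_K\le3\dim R$. The flavors come from a representation of $G_+$ of dimension at most $2n_f$, so $B\ge-6n_f$.

In each of the first four rows, $\Delta_--7n_f\ge\frac12r_-^2-85$. Since $\rho+r_-\ge48$, the right side of (14) is at least

$$\tfrac12\big(\rho-\tfrac{13}2\big)^2+\tfrac12r_-^2-108\ \ge\ \tfrac14\big(\tfrac{83}2\big)^2-108>322 .$$

This is a contradiction.

### 3.4 The Symmetric Tensor

The last row requires more care. Its levels may be taken to be $(\frac12,-1)$. We have $\Delta_--n_f=\frac12(N-1)(N-16)$ and $\rho\ge49-N$. The simple factors of $G_+$ can act only on the $N-8$ fundamental flavors, so $B\ge-3(N-8)$.

For $N\ge43$, the bound $\Phi\ge-22$ already contradicts (14). For $N\le42$ we have $\Phi(\rho)\ge\Phi(49-N)$, and (14) becomes

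$$(N-23)(N-28)+B\le-1.\tag{15}$$

This fails for $N\ge35$.

For $N\le34$, at most one large factor has a heavy representation among the flavors. The cost of leaving it unmarked is as follows:

- 0 for $SU(6)$;
- 6 for $SU(7)$, which requires $N\ge29$;
- 24 for $F_4$, which requires $N=34$;
- 8 or 10 for $SO(9)$ or $SO(10)$, which require $N\ge24$.

So (15) fails except possibly in two situations. In both, it is enough to show that $B\ge6$. When $N=24$, it is enough that $B>3$.

**First situation: $24\le N\le27$, with no ${\bf 16}$ of $SO(9)$ or $SO(10)$ among the flavors.** We have $B\ge6$ if there is a $U(1)$ or a marked factor. Otherwise $G_+$ has rank $\rho\ge22$ and consists of small simple factors and at most one $SU(6)$.

If none of $Sp(3)$, $SO(7)$, $SO(8)$, $G_2$ occurs, then at least two factors contribute 4 or more to $B$. If one of them occurs, call it $K$, mark it alone, and assign to it all of its multiplets. By (4), ${\rm tr}_H\,h^2y^2>0$ for every nonzero $y$ in the rest of $G_+$. So the accompanying weights $q'$ span a space of dimension $\rho-r_K\ge18$. There are therefore at least 18 copies of nontrivial representations of $K$, each with $s\ge2$. Since $\nu_K\le10$, we get $B\ge26$.

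**Second situation: $24\le N\le29$, and the flavors contain a ${\bf 16}$ of $K=SO(9)$ or $SO(10)$.** The remaining flavors are neutral under $K$, so (5) gives $\frac12\tilde k-k=4$ for the levels of $K$.

If $K$ has $g\ge1$, it has a heavy representation of dimension at least 36. This is not among the flavors, and it has $s\ge\nu_K+6$. So $K$ can be marked after all, and $B\ge6$.

If $g=0$, then $(k,\tilde k)=(1,10)$, and $K$ has 24 spinors and at least 25 vectors. Hence $N=24$, and the vectors are neutral under $G_-$. If none of the multiplets containing them is heavy for a marked factor, mark $K$ and assign them to it. They contribute at least $100>\nu_K+6$.

If one of them is heavy for $j\ge1$ marked factors, leave $K$ unmarked. That multiplet contains at least $\frac92\,15^{\,j-1}\ge3j+\frac32$ copies of the representation to which it is assigned. By (12), $B\ge\frac32\cdot9-10>3$.

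Thus a model without null factors has $r\le47$. Together with Section 2, this proves the bound and the characterization of equality.

## 4 STRING VACUA OF MAXIMAL RANK

An anomaly-free spectrum need not come from string theory. In this section we exhibit a spectrum of rank 48 and then construct a vacuum that has it.

### 4.1 The Spectrum

For $G=SU(18)\times SU(6)^6\times U(1)$, take the hypermultiplets

$$\sum_{i=1}^6\Big[({\bf 18},{\bf 6}_i)_0+({\bf 20}_i)_1\Big]+6\,({\bf 1})_2+4\,({\bf 1})_0 .\tag{16}$$

Then $n_H=778$ and $n_V=534$, which satisfies (1). The ${\bf 20}$ has index 6, no cubic trace, and ${\rm tr}_{\bf 20}\,x^4=-6\,{\rm tr}\,x^4+6({\rm tr}\,x^2)^2$. It follows that (2) and (3) hold with

$$P={\rm tr}\,x^2+6y^2,\qquad Q=-{\rm tr}\,x^2+\sum_i{\rm tr}\,x_i^2+6y^2,$$

where $x$, $x_i$ and $y$ belong to $SU(18)$, $SU(6)_i$ and $U(1)$. For the $U(1)$, the two equations read $120+24=12\cdot12$ and $120+96=6\cdot36$. The kinetic terms are positive for $\phi<0$.

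### 4.2 F Theory on ${\bf F}_2$

F theory on a Hirzebruch surface has $n_T=1$ [16]. On ${\bf F}_2$, let $\Sigma=\{\sigma=0\}$ be the curve of self-intersection $-2$ and let $F$ be the fiber class. The anticanonical class is $2\Sigma+4F$.

Choose a section $t$ of $\Sigma+2F$ whose zero locus is disjoint from $\Sigma$. Choose a sextic $\psi$ that vanishes on six distinct fibers, and set $u=\sigma^3\psi$. Consider the Weierstrass model

$$Y^2+t^2XY-u^2Y=X^3 .\tag{17}$$

This is a special case of the form with ${\bf Z}_3$ torsion [17], with $a_1=t^2$ and $a_3=-u^2$. Its discriminant is

$$a_3^3\,(a_1^3-27a_3)=-\sigma^{18}\,\psi^6\,(t^6+27u^2).$$

There are $I_{18}$ fibers on $\Sigma$ and $I_6$ fibers on the six components of $\psi=0$. They are split, since $b_2=a_1^2$ is a square. This gives $SU(18)\times SU(6)^6$.

The invariants $c_4$ and $c_6$ vanish together only at the six points $t=\psi=0$. There

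$$c_6=-a_1^6+36a_1^3a_3-216a_3^2$$

has multiplicity 4, which is less than 6. So there are no non-minimal points, and no additional tensor multiplets.

The reason for taking $a_1$ and $-a_3$ to be squares is that (17) then has the section

$$(X,Y)=(-tu,\;u^2),$$

as one checks by substitution. To see that it has infinite order, set $\tau=u/t^3$ and rescale $X$ and $Y$ by $t^4$ and $t^6$. The model is then the pullback of the rational elliptic surface $Y^2+XY-\tau^2Y=X^3$, and the section is $(-\tau,\tau^2)$.

This surface has a fiber of type $IV$ at $\tau=\infty$. Its torsion therefore injects into ${\bf Z}_3$ [18], and so consists of the origin and the two points with $X=0$. The new section is not one of these, so it gives a $U(1)$. The rank is therefore 48, the largest allowed.

The matter can also be read off. Each intersection of $\Sigma$ with $\psi=0$ gives a bifundamental. Near $t=\psi=0$, equation (17) is homogeneous, with weights $(4,6,3,1)$ for $(X,Y,\psi,t)$. It describes an $E_6$ singularity deformed along the line in the Cartan subalgebra that preserves $SU(6)$. The decomposition

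$${\bf 78}={\bf 35}_0+{\bf 1}_0+{\bf 20}_{\pm1}+{\bf 1}_{\pm2}$$

shows that each such point carries ${\bf 20}_1+{\bf 1}_2$ [19]. The three cross-ratios of the six fibers and the volume of the base account for the four neutral hypermultiplets. This reproduces (16).

Expectation values for the charged singlets break the $U(1)$. They leave a vacuum with semisimple group $SU(18)\times SU(6)^6$, of rank 47. Both bounds of Section 1.1 are therefore attained.

In the heterotic frame of (16), the perturbative group $SU(18)\times U(1)$ has rank 18. This respects the string probe bound of 20 [4]. It exceeds the bound of 16 proposed in [20] for models with a non-perturbative gauge factor, so that proposal needs qualification. Nothing above depends on it.

### 4.3 A Model with Heterotic-Heterotic Duality

The $SU(18)$ coupling in (16) diverges at $\phi=0$. It is natural to ask what the construction gives among the models that have no such singularity and exhibit heterotic-heterotic duality [21]. The largest group in the Gimon–Polchinski family [22] is $SU(16)\times SU(16)$, of rank 30 [2].

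Use (17) on ${\bf P}^1\times{\bf P}^1$, with $t$ generic of bidegree $(1,1)$. Take $u$ to be the product of a generic cubic on each ${\bf P}^1$. The analysis of Section 4.2 applies without change and gives

$$SU(6)^3\times SU(6)^3\times U(1),$$

which has rank 31. The hypermultiplets are nine bifundamentals, six ${\bf 20}_1$, six ${\bf 1}_2$ and five neutral singlets, so $n_H-n_V=455-211=244$.

The two sets of $SU(6)$ factors have levels $(0,1)$ and $(1,0)$, and the $U(1)$ has $P=Q=6y^2$. No coupling diverges at any value of the dilaton. The exchange of the two ${\bf P}^1$'s, which is heterotic-heterotic duality [16], maps the family to itself. We have not determined whether 31 is the largest rank in this restricted class.
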